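# A short proof of the classification and character formulae for Nappi–Witten modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babichenko, Kawasetsu, Ridout and Stewart classified the irreducible relaxed highest-weight modules of the Nappi–Witten vertex operator algebra and computed their characters. We derive their classification, structure theorems and characters from one change of variables. In the new variables, an induced module is a polynomial ring tensored with its space of ground states, and the nonzero modes act by multiplication and differentiation. At most one variable cannot be differentiated. Setting that variable to zero gives the irreducible quotient.

## 1. The theorems

Let $\mathfrak h$ be the complex Lie algebra with basis $E,F,I,J$ and nonzero brackets $[E,F]=I$, $[J,E]=E$, $[J,F]=-F$. The element $Q=FE+IJ$ is central in its enveloping algebra. As in [BKRS], we normalise the level to $1$. The affinisation then has modes $E_n,F_n,I_n,J_n$ ($n\in\mathbb Z$), with nonzero brackets
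$$[E_m,F_n]=I_{m+n}+m\delta_{m+n,0},\qquad [J_m,I_n]=m\delta_{m+n,0},$$
$$[J_m,E_n]=E_{m+n},\qquad [J_m,F_n]=-F_{m+n}.$$
We identify $\mathfrak h$ with the zero modes. A vector is *primary* if all positive modes kill it, and *singular* if $E_0$ kills it as well.

We use only the standard description of the Nappi–Witten vertex operator algebra $\mathsf H_4$ [BJP, §4]. Its modules are the representations of these brackets in which each vector is killed by all sufficiently high modes. Its Sugawara operator $L_0$ satisfies
$$[L_0,A_n]=-nA_n\quad(A\in\mathfrak h),\qquad L_0=Q+\tfrac12I_0(1-I_0)\ \text{ on primary vectors}.\tag{1}$$
A *weight vector* is an eigenvector of $I_0$ and $J_0$ that is a generalised eigenvector of $L_0$. A *relaxed highest-weight module* is a module generated by one primary weight vector. The character of a module is $\operatorname{tr}\,y^{I_0}z^{J_0}q^{L_0-1/6}$, and its *string functions* are the coefficients of the monomials $y^iz^t$.

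Call an $\mathfrak h$-module $U$ a **top** if $I$ and $Q$ act by scalars $i$ and $h$, and $J$ is diagonalisable with finite-dimensional eigenspaces $U_t$. Let $M(U)$ be the module induced from $U$, with the positive modes acting on $U$ by zero. It is graded:
$$M(U)=\bigoplus_{d\ge0}M_d,\qquad M_0=U,\qquad L_0|_{M_d}=\Delta+d,\qquad \Delta=h+\tfrac12i(1-i).$$
Every submodule is stable under $L_0$, hence graded. So there is a largest submodule $N(U)$ meeting $U$ trivially. Put $L(U)=M(U)/N(U)$.

The following table fixes the notation of [BKRS]. Its rows are the irreducible tops, which are constructed in Lemma 4. We write $[j]=j+\mathbb Z$.

| $U$ | conditions | spectrum of $J$ | $M(U)$ | $L(U)$ |
|---|---|---|---|---|
| $\bar{\mathcal L}_{0,j}$ | $i=h=0$ | $\{j\}$ | $\mathcal L_{0,j}$ | |
| $\bar{\mathcal V}^+_{i,j}$ | $i\ne0$, $h=ij$ | $j-\mathbb Z_{\ge0}$ | $\mathcal V^+_{i,j}$ | $\mathcal L^+_{i,j}$ |
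| $\bar{\mathcal V}^-_{i,j}$ | $i\ne0$, $h=i(j-1)$ | $j+\mathbb Z_{\ge0}$ | $\mathcal V^-_{i,j}$ | $\mathcal L^-_{i,j}$ |
| $\bar{\mathcal R}_{i,[j];h}$ | $h\notin i[j]$ | $[j]$ | $\mathcal R_{i,[j];h}$ | $\mathcal E_{i,[j];h}$ |

The $\bar{\mathcal V}^\pm_{i,j}$ are the highest- and lowest-weight Verma modules of $\mathfrak h$. The Verma module $\bar{\mathcal V}^+_{0,j}$ is a reducible top, and we put $\mathcal V^+_{0,j}=M(\bar{\mathcal V}^+_{0,j})$.

The main theorem of [BKRS] is the following. Theorem numbers refer to its 2020 preprint.

**Theorem 1** ([BKRS, Theorem 6]). *Every irreducible relaxed highest-weight $\mathsf H_4$-module is isomorphic to exactly one of the following modules, all of which are irreducible:*

- $\mathcal L_{0,j}$, *with* $j\in\mathbb C$;
- $\mathcal L^\pm_{i,j}$, *with* $i\ne0$ *and* $j\in\mathbb C$;
- $\mathcal E_{i,[j];h}$, *with* $i\neq0$, $[j]\in\mathbb C/\mathbb Z$ *and* $h/i\notin[j]$;
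- $\mathcal R_{0,[j];h}$, *with* $[j]\in\mathbb C/\mathbb Z$ *and* $h\ne0$.

Most of the work in [BKRS] goes into determining the modules in this list. We prove those results too.

**Theorem 2** ([BKRS, Theorems 5, 9 and 14, Corollary 13], with (a) and (d) extended to all tops).

**(a)** *Put $\theta=1-z^{\operatorname{sgn}i}q^{|i|}$ if $i\in\mathbb Z\setminus\{0\}$, and $\theta=1$ otherwise. For every top $U$,*
$$\operatorname{ch}L(U)=\frac{\theta\,y^iq^{\Delta-1/6}\sum_t(\dim U_t)z^t}{\prod_{n\ge1}(1-zq^n)(1-q^n)^2(1-z^{-1}q^n)}.$$

**(b)** *If $i\notin\mathbb Z$, then $\mathcal V^+_{i,j}$ is irreducible. If $i\in\mathbb Z$, it has a singular vector $\chi$, unique up to a scalar, of $L_0$-weight $\Delta+|i|$ and of $J_0$-weight $j+1$ (for $i>0$) or $j-1$ (for $i\le0$). This vector generates the maximal submodule.*

**(c)** *Let $i\ne0$ and $h/i\notin[j]$. If $i\notin\mathbb Z$, then $\mathcal E_{i,[j];h}=\mathcal R_{i,[j];h}$. If $i\in\mathbb Z$, there is a nonsplit exact sequence*
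$$0\to\mathcal R_{i,[j];h+|i|}\to\mathcal R_{i,[j];h}\to\mathcal E_{i,[j];h}\to0,$$
*and, with $\eta(q)=q^{1/24}\prod_{n\geq 1}(1-q^n)$,*
$$\operatorname{ch}\mathcal E_{i,[j];h}=\frac{y^iq^\Delta(1-q^{|i|})}{\eta(q)^4}\sum_{t\in[j]}z^t.$$
*In both cases, all nonzero string functions of $\mathcal E_{i,[j];h}$ equal the coefficientwise limit, as $n\to\infty$, of the string function of $\mathcal L^-_{i,h/i+1}$ at $t=h/i+n$.*

**(d)** *The construction $L$ takes nonsplit short exact sequences of tops to nonsplit short exact sequences. In particular, for $i\ne0$ the modules $\mathcal E^\pm_{i;h}$ of [BKRS], recalled in §5, fit into nonsplit exact sequences*
$$0\to\mathcal L^+_{i,h/i}\to\mathcal E^+_{i;h}\to\mathcal L^-_{i,h/i+1}\to0,\qquad 0\to\mathcal L^-_{i,h/i+1}\to\mathcal E^-_{i;h}\to\mathcal L^+_{i,h/i}\to0.$$

## 2. Previous work and what is new

Bao, Jiang and Pei [BJP] found the irreducibility criterion for Verma modules, and equations for their singular vectors, by a case analysis on Poincaré–Birkhoff–Witt (PBW) monomials. The complete results are due to [BKRS], whose proof uses a different method for each family of modules:

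1. for $i=0$, a Casimir eigenvalue argument and a triangularisation of $F_0E_0$;
2. for Verma modules, a recursion over partitions, a proof of its consistency, and an analysis of subsingular vectors;
3. for $\mathcal E^\pm_{i;h}$, a comparison of weight spaces at large $J_0$-weight;
4. for $\mathcal E_{i,[j];h}$, the coherent families and Shapovalov forms of [KR], which reduce the problem to 2 and 3.

Adamović and Babichenko [AB] later realised the last two families of Theorem 1 by inverse Hamiltonian reduction. They quote the classification from [BKRS] and draw on Billig's theory of Heisenberg–Virasoro modules [Bi].

We replace all four arguments by Theorem 3 below. Let
$$P=\mathbb C[e_{-n},f_{-n},I_{-n},J_{-n}:n\ge1].$$
Give these variables degree $n$ and *charges* $1,-1,0,0$ respectively. Put
$$s=\begin{cases}e_{-i}&\text{if } i\in\mathbb Z_{>0},\\ f_{i}&\text{if } i\in\mathbb Z_{<0},\\ 0&\text{otherwise.}\end{cases}$$

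**Theorem 3.** *For every top $U$, reducible or not, there is a graded linear identification $M(U)=P\otimes U$, natural in $U$, under which $J_0=\mathrm{charge}\otimes1+1\otimes J$ and:*

1. *$N(U)=sP\otimes U$, so that $L(U)=(P/sP)\otimes U$;*
2. *the submodules of $L(U)$ are exactly the spaces $(P/sP)\otimes W$, with $W$ an $\mathfrak h$-submodule of $U$;*
3. *the primary vectors of $M(U)$ form the space $\mathbb C[s]\otimes U$, on which $E_0=1\otimes E$ and $F_0=1\otimes F$.*

The change of variables behind this theorem is old. It is the $Z$-operator construction of Lepowsky and Wilson [LW]. For the present algebra, Kiritsis and Kounnas [KK, (13)–(18)] observed, using operator products, that it yields free fields. They used it to construct representations with unitary tops. They also stated that extra null vectors occur only at integral $i$, deferring the determinant formula and multiplicities.

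To my knowledge, Theorem 3 and the resulting proof of Theorems 1 and 2 are new. The point is to make the substitution inside an arbitrary induced module. There it is invertible, so the submodules can be read off directly. The proof needs only the PBW theorem and differentiation of polynomials.

## 3. Proof of Theorem 3

Write $M=M(U)$. A *field* is a series $X(x)=\sum_nX_nx^{-n}$ of operators with $X_nM_d\subseteq M_{d-n}$. The modes give fields $E(x),F(x),I(x),J(x)$.

If the coefficients of $X$ commute with those of $Y$, then $X(x)Y(x)$ is a field. Indeed, $X_aY_{n-a}=Y_{n-a}X_a$ kills $M_d$ unless $n-d\le a\le d$. The same reasoning applies to any finite number of commuting fields. Thus all coefficient sums below are finite on each vector, and the usual product rules hold.

### Step 1. Change of variables

The $I_n$ commute with each other and with all $E_m$ and $F_m$. Define fields
$$G(x)=\exp\Big(\sum_{n<0}\frac{I_n}{n}x^{-n}\Big)\exp\Big(\sum_{n>0}\frac{I_n}{n}x^{-n}\Big),$$
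$$e(x)=G(x)E(x),\qquad f(x)=G(x)^{-1}F(x).$$
Call $e_n,f_n,I_n,J_n$ the *new modes*. Since $E=G^{-1}e$ and $F=Gf$, **a subspace of $M$ is a submodule if and only if it is stable under the new modes.** Any homomorphism between such induced modules commutes with the new modes.

We claim that the only nonzero brackets of new modes are
$$[e_m,f_n]=(m+i)\delta_{m+n,0},\quad [J_m,I_n]=m\delta_{m+n,0},\quad [J_0,e_n]=e_n,\quad[J_0,f_n]=-f_n.\tag{2}$$

The $e_m$ commute with each other and with the $I_n$, since they are built from commuting operators. The same holds for the $f_m$. The brackets with $J_0$ follow from $[J_0,G]=0$. For $m\ne0$ we have
$$[J_m,G^{\pm1}]=\mp x^mG^{\pm1},\qquad[J_m,E]=x^mE,\qquad[J_m,F]=-x^mF,$$
so $J_m$ commutes with $e$ and $f$.

It remains to compute $[e_m,f_n]$. Differentiating $G$ gives $-xG'(x)=(I(x)-i)G(x)$, that is,
$$\sum_aG_aI_{r-a}=(r+i)G_r.$$
Hence
$$[e_m,F_n]=\sum_aG_a[E_{m-a},F_n]=(m+n+i)G_{m+n}-nG_{m+n}=(m+i)G_{m+n}.$$
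In other words, $[e_m,F(x)]=(m+i)x^mG(x)$. Multiplying by $G(x)^{-1}$, which commutes with $e_m$, gives $[e_m,f(x)]=(m+i)x^m$. This proves (2).

The substitution also preserves primary vectors. Suppose that $I_nv=0$ for all $n>0$. Then
$$e(x)v=\exp\Big(-\sum_{n>0}\frac{I_{-n}}nx^n\Big)E(x)v.\tag{3}$$
The exponential is a power series in $x$ with constant term $1$. So the Laurent series $e(x)v$ has no negative powers if and only if $E(x)v$ has none, and in that case their constant terms agree. The same holds for $f$ and $F$. Therefore:

$(*)$ *A vector $v$ is primary if and only if all positive new modes kill it. In that case $e_0v=E_0v$ and $f_0v=F_0v$.*

### Step 2. The polynomial model

By (2), the negative new modes commute. So there is a graded map
$$\phi:P\otimes U\to M,\qquad p\otimes u\mapsto pu,$$
natural in $U$. By (2) and $(*)$, it intertwines the new modes with the following operators on $P\otimes U$. The negative modes act by multiplication. For $n>0$,
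$$I_n=n\frac{\partial}{\partial J_{-n}},\quad J_n=n\frac{\partial}{\partial I_{-n}},\quad e_n=(n+i)\frac{\partial}{\partial f_{-n}},\quad f_n=(n-i)\frac{\partial}{\partial e_{-n}}.\tag{4}$$
The zero modes act by
$$e_0=1\otimes E,\qquad f_0=1\otimes F,\qquad I_0=i,\qquad J_0=\mathrm{charge}\otimes1+1\otimes J.\tag{5}$$

The image of $\phi$ is therefore a submodule containing $U$, so $\phi$ is onto. By PBW, $P\otimes U$ and $M$ have the same finite dimension in each degree and $J_0$-weight. So $\phi$ is bijective.

### Step 3. Submodules

Every variable is differentiated in (4) with a nonzero coefficient, except for $s$ when $s\ne0$. The common kernel of the operators (4) is thus $\mathbb C[s]\otimes U$. Together with $(*)$ and (5), this proves part 3.

It also shows that $sP\otimes U$ is a submodule. The quotient is $P'\otimes U$, where $P'=P/sP$ is the polynomial ring in the remaining variables. The new modes act on it by all multiplications and all partial derivatives in these variables, together with (5).

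Let $X$ be a submodule of $P'\otimes U$, and put $W=X\cap U$. Then $W$ is an $\mathfrak h$-submodule, and $P'\otimes W\subseteq X$. Suppose that the image of $X$ in $P'\otimes(U/W)$ were nonzero. Differentiating a nonzero element along one of its monomials of highest degree would give a nonzero constant in this image. That contradicts $W=X\cap U$. So $X=P'\otimes W$. Conversely, every such space is stable under the new modes.

Finally, $sP\otimes U$ lies in positive degrees, so it is contained in $N(U)$. The image of $N(U)$ in $P'\otimes U$ is a submodule with no component of degree $0$, so it vanishes by the previous paragraph. This proves parts 1 and 2. ∎

## 4. Proof of Theorem 1

The classification of irreducible tops is classical [Mi]. We include a proof.

**Lemma 4.** *The table in §1 lists, without repetition, all irreducible $\mathfrak h$-modules on which $I$ and $Q$ are scalars and $J$ has an eigenvector.*

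*Proof.* Let $U$ be such a module. The two composites of $E:U_t\to U_{t+1}$ and $F:U_{t+1}\to U_t$ both equal $h-it$. So if $0\ne u\in U_j$, the vectors $E^nu$ and $F^nu$ ($n\ge0$) span a submodule. Hence $U=\bigoplus_{t\in[j]}U_t$, with $\dim U_t\le1$.

Cut the chain $[j]$ between $t$ and $t+1$ whenever $h=it$. Where there is no cut, the two maps are isomorphisms. At a cut, one of them vanishes, so the weight spaces on one side form a submodule. By irreducibility, the spectrum $\Sigma$ of $J$ is exactly one piece of the cut chain.

Thus $U$ has a basis $u_t$ ($t\in\Sigma$) with
$$Ju_t=tu_t,\qquad Eu_t=u_{t+1},\qquad Fu_t=(h-i(t-1))u_{t-1},\tag{6}$$
where $u_t=0$ for $t\notin\Sigma$. Conversely, for each piece $\Sigma$, (6) defines a module with $I=i$ and $Q=h$. It is irreducible because each $u_t$ generates it.

The pieces are single points if $i=h=0$. They are the two half-lines with endpoints $h/i$ and $h/i+1$ if $i\ne0$ and $h/i\in[j]$. Otherwise the only piece is $[j]$. These are the rows of the table. ∎

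*Proof of Theorem 1.* Let $U$ be an irreducible top. A submodule of $M(U)$ that meets $U$ nontrivially contains $U$, and so equals $M(U)$. Hence $N(U)$ is the unique maximal submodule, and $L(U)$ is an irreducible relaxed highest-weight module. It determines $U$ as its lowest $L_0$-eigenspace.

Conversely, let $X$ be irreducible and generated by a primary weight vector $v$. Let $U$ be the $\mathfrak h$-module generated by $v$. It consists of primary vectors, and by PBW and (1) it is the lowest generalised $L_0$-eigenspace of $X$. For the same reason, an $\mathfrak h$-submodule $W\subseteq U$ generates a submodule of $X$ that meets $U$ in $W$. So $U$ is irreducible.

The central elements $I$ and $Q$ have eigenvectors in $U$, the latter by (1), so they act by scalars. By Lemma 4, $U$ is in the table. The surjection $M(U)\to X$ then identifies $X$ with $L(U)$.

Finally, if $i=0$ then $s=0$, so $L(U)=M(U)$ by Theorem 3. The four families are therefore as stated. ∎

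**Remark.** Theorem 3 was used here only to show that $N(U)=0$ when $i=0$. A reader who wants only Theorem 1 can obtain this without changing variables, as follows. The argument adapts the elimination used for Verma modules in [BKRS, Appendix A, Step 1].

Write a nonzero $v\in M(U)$ in the PBW basis with the order $J,I,E,F$. Since $I_n$ acts as $n\,\partial/\partial J_{-n}$, we can remove all $J$-modes while keeping $v$ nonzero. Next, if $n$ is the largest index for which $F_{-n}$ occurs, then $E_n$ acts on $v$ as $n\,\partial/\partial F_{-n}$. This is because the terms $I_{n-m}$ with $m\le n$ kill every vector without $J$-modes. So we can remove all $F$-modes. In the same way the $F_n$ remove the $E$-modes, and then the $J_n$ remove the $I$-modes. We reach a nonzero vector of $U$, so $N(U)=0$.

## 5. Proof of Theorem 2

**(a)** The formula is the generating function of $(P/sP)\otimes U$. Deleting the variable $s$ multiplies the generating function of $P$ by $\theta$.

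**(b)** Let $u$ be the highest-weight vector of $U=\bar{\mathcal V}^+_{i,j}$.

If $i\ne0$, then $U$ is irreducible, so the maximal submodule is $N(U)=sP\otimes U$. This is zero for $i\notin\mathbb Z$. For $i\in\mathbb Z\setminus\{0\}$, it is generated by $\chi=s\otimes u$ under $f_0$ and the multiplications. The kernel of $E$ on $U$ is $\mathbb Cu$, so by Theorem 3(3) the singular vectors form the space $\mathbb C[s]\otimes u$. Thus $\chi$ is singular, has the stated weights, and is unique up to a scalar.

If $i=0$, then $s=0$, so the submodules of $M(U)$ correspond to those of $U$. The maximal submodule of $U$ is generated by $\chi=Fu$, which is singular and spans its weight space.

**(c)** Let $U=\bar{\mathcal R}_{i,[j];h}$. If $i\notin\mathbb Z$, then $s=0$ and $L(U)=M(U)$.

Let $i\in\mathbb Z\setminus\{0\}$. By Theorem 3(3), $s\otimes U$ consists of primary vectors. As an $\mathfrak h$-module it is $U$ with $J$ shifted by $\operatorname{sgn}i$, and hence with $Q$ shifted by $|i|$. So it is $\bar{\mathcal R}_{i,[j];h+|i|}$.

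The induced map $M(s\otimes U)\to M(U)$ commutes with the new modes, so it sends $p\otimes(s\otimes u)$ to $ps\otimes u$. It is therefore injective with image $N(U)$, which gives the exact sequence. The sequence does not split, because every proper submodule lies in $N(U)\ne0$. The character follows from (a), since multiplication by $z^{\pm1}$ fixes $\sum_{t\in[j]}z^t$.

For the string functions, consider any irreducible top $U$ with spectrum $\Sigma$. The coefficient of $y^iz^tq^{\Delta-1/6+d}$ in $\operatorname{ch}L(U)$ counts the monomials of degree $d$ in $P/sP$ whose charge $c$ satisfies $t-c\in\Sigma$.

For $\mathcal E_{i,[j];h}$ and any $t\in[j]$, this counts all monomials of degree $d$. The module $\mathcal L^-_{i,h/i+1}$ has the same $s$ and $\Delta$, and has $\Sigma=h/i+\mathbb Z_{>0}$. Since $|c|\le d$, its coefficient at $t=h/i+n$ also counts all these monomials as soon as $n>d$.

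**(d)** All terms of a short exact sequence of nonzero tops have the same $i$, hence the same $s$. By naturality, $L$ tensors the sequence with the vector space $P/sP$, so it preserves exactness. A splitting of the resulting sequence would restrict, in degree $0$, to a splitting of the original one.

By definition, $\mathcal E^\pm_{i;h}=L(\bar{\mathcal R}^\pm_{i;h})$, where these tops have bases of $J$-eigenvectors $u_t$, $t\in[h/i]$. On $\bar{\mathcal R}^-_{i;h}$ the action is (6). On $\bar{\mathcal R}^+_{i;h}$ it is $Fu_t=u_{t-1}$ and $Eu_t=(h-it)u_{t+1}$. The vanishing of $h-it$ at $t=h/i$ gives exact sequences
$$0\to\bar{\mathcal V}^+_{i,h/i}\to\bar{\mathcal R}^+_{i;h}\to\bar{\mathcal V}^-_{i,h/i+1}\to0,\qquad 0\to\bar{\mathcal V}^-_{i,h/i+1}\to\bar{\mathcal R}^-_{i;h}\to\bar{\mathcal V}^+_{i,h/i}\to0.$$
They do not split, because $F$ (respectively $E$) is injective on the middle term but not on the quotient. Applying $L$ gives the stated sequences. ∎

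**Example.** For $i\in\mathbb Z_{>0}$, the singular vector $\chi=e_{-i}u$ is the coefficient of $x^i$ in (3), with $v=u$. For $i=4$ this gives
$$\chi=\Big(E_{-4}-I_{-1}E_{-3}+\tfrac12\big(I_{-1}^2-I_{-2}\big)E_{-2}-\big(\tfrac16I_{-1}^3-\tfrac12I_{-2}I_{-1}+\tfrac13I_{-3}\big)E_{-1}\Big)u,$$
which is the vector found by recursion in [BKRS, Appendix A].

## References

[AB] D. Adamović and A. Babichenko, *Nappi–Witten vertex operator algebra via inverse quantum Hamiltonian reduction*, arXiv:2409.02093.

[BKRS] A. Babichenko, K. Kawasetsu, D. Ridout and W. Stewart, *Representations of the Nappi–Witten vertex operator algebra*, Lett. Math. Phys. 111 (2021), doi:10.1007/s11005-021-01471-5; arXiv:2011.14453.

[BJP] Y. Bao, C. Jiang and Y. Pei, *Representations of affine Nappi–Witten algebras*, J. Algebra 342 (2011), 111–133; arXiv:1104.3921.

[Bi] Y. Billig, *Representations of the twisted Heisenberg–Virasoro algebra at level zero*, Canad. Math. Bull. 46 (2003), 529–537.

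[KK] E. Kiritsis and C. Kounnas, *String propagation in gravitational wave backgrounds*, Phys. Lett. B 320 (1994), 264–272; arXiv:hep-th/9310202.

[KR] K. Kawasetsu and D. Ridout, *Relaxed highest-weight modules I: rank 1 cases*, Comm. Math. Phys. 368 (2019), 627–663; arXiv:1803.01989.

[LW] J. Lepowsky and R. L. Wilson, *The structure of standard modules, I: Universal algebras and the Rogers–Ramanujan identities*, Invent. Math. 77 (1984), 199–290.

[Mi] W. Miller, Jr., *Lie Theory and Special Functions*, Academic Press, 1968.
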